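\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Np}{\mathcal{N}}
\newcommand{\ou}{\bar u}
\newcommand{\oJ}{\bar J}

\begin{document}
\title{Finite-time collapse in a three-dimensional chemotaxis-consumption system with bounded tensor-valued sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In smoothly bounded domains $\Omega\subset\R^3$ we study the no-flux problem for
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uS(x,t,u)\cdot\nabla v\big),\\[1mm]
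 v_t=\Delta v-uf(v).
 \end{array}\right. \qquad\qquad(\star)
\]
The consumption rate is $f(v)=v$, except that it is cut off in an arbitrarily small neighborhood of the largest signal concentration. We construct a smooth bounded matrix-valued function $S$ and smooth positive data of any prescribed mass such that the solution blows up in finite time. An arbitrarily large fraction of the mass collapses into a Dirac measure.\\
Hence boundedness of $S$ and nonnegativity of $f$, the two properties behind the theory of generalized solutions to such systems, imply no bound for $u(\cdot,t)$ beyond that in $L^1(\Omega)$.\\
The singularity is produced by a hierarchy of short-lived traps, in which cells lost on one scale are recaptured on larger ones while the total depletion of the signal stays bounded.
\end{abstract}

\section{Introduction}
{\bf Signal consumption and tensor-valued sensitivities.}\quad
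We consider the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(uS\cdot\nabla v), & x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v-uf(v), & x\in\Omega,\ t>0,\\[1mm]
 (\nabla u-uS\cdot\nabla v)\cdot\nu=\nabla v\cdot\nu=0,\quad & x\in\partial\Omega,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
for the density $u$ of cells that consume a signal with concentration $v$. Matrix-valued sensitivities $S$ arise in the description of bacteria swimming near surfaces (\cite{XO}). Winkler \cite{W} showed that (\ref{0}) has global generalized solutions in every dimension, assuming essentially only that $f\ge0=f(0)$ and that $S=S(x,u,v)$ is bounded for bounded $v$. Apart from mass conservation, only logarithmic estimates are available for the first component of these solutions. This raises the question whether such low regularity reflects the method or the system.

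\medskip\noindent
{\bf Regularity vs.~collapse.}\quad
Much is known in favor of regularity; see \cite{LW} for a survey. For $S=I$ and $f(v)=v$, weak solutions in three-dimensional convex domains eventually become smooth (\cite{TW}). Shi, Wang and Yang \cite{SWY} recently proved that in this case classical solutions are global in every dimension. In planar domains, general matrices admit global classical solutions for small $v_0$ (\cite{LSWX}) and eventually smooth solutions for large data (\cite{H}). Ahn, Kang and Lee \cite{AKL} obtained global boundedness in the plane for scalar sensitivities of any sign and for rates $f$ that may have positive zeros. The Liouville theorem underlying their proof allows any bounded coefficient depending on $x$ and $t$.

The blow-up results for consumption systems that we know of use further ingredients, such as singular sensitivities, weakened diffusion, or a supply of signal through the boundary (\cite{WW}, \cite{AKK}, \cite{J}).

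\medskip\noindent
{\bf The challenge: A finite signal budget.}\quad
In (\ref{0}), $v$ is a bounded subsolution of the heat equation. Its parabolic rescalings about any point therefore tend to a constant, which rules out nontrivial self-similar profiles. To confine cells to a region of diameter $\rho$ for a time $\rho^2$, a bounded sensitivity needs a drop of $v$ of definite size. Even then a definite fraction of the cells escapes. Only boundedly many such drops can be nested, whereas a collapse has to pass through infinitely many scales.

\medskip\noindent
{\bf Main results.}\quad
We show that this obstruction can be overcome in three dimensions. Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$, and let
\begin{equation}\label{f}
 f(v):=v\,\zeta\Big(\frac{1-v}{\kappa}\Big),\qquad v\ge0 .
\end{equation}
Thus $f(v)=v$ for $v\le1-2\kappa$ and $f(v)=0$ for $v\ge1-\kappa$.

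\begin{theo}\label{main}
 There exist $\kappa_0>0$ and $K>0$ with the following property. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $x_0\in\Omega$, $\kappa\in(0,\kappa_0)$, $m>0$ and $\eta\in(0,1)$. Then there are $T\in(0,1)$, a function
 \[
  S=S(x,t,u)\in C^\infty\big(\bar\Omega\times[0,\infty)^2;\R^{3\times3}\big)\quad\mbox{with}\quad |S|\le K/\kappa,
 \]
 and positive $u_0,v_0\in C^\infty(\bar\Omega)$ with $\int_\Omega u_0=m$ and $v_0\le1$, such that (\ref{0}), with $f$ from (\ref{f}), has a positive solution $(u,v)\in (C^\infty(\bar\Omega\times[0,T)))^2$ satisfying
 \begin{equation}\label{dirac}
  u(\cdot,t)\stackrel{\star}{\rightharpoonup}m_\star\delta_{x_0}+u_\star\qquad\mbox{as }t\nearrow T
 \end{equation}
 in the sense of measures, with some $u_\star\in L^1(\Omega)$ and $m_\star\ge(1-\eta)m$.
\end{theo}
In particular, $\|u(\cdot,t)\|_{L^p(\Omega)}\to\infty$ for each $p>1$, and the family $(u(\cdot,t))_{t<T}$ is not even uniformly integrable. The a priori estimates in \cite{W} use $S$ only through its bound, so they apply to this solution. No argument based only on that bound and on $f\ge0$ can turn them into a regularity theorem in three dimensions.

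Two limitations should be stated. Our $f$ is admissible in \cite{W}, but our $S$ depends explicitly on $t$, which is not the case there. Moreover, the proof makes essential use of the cut-off in (\ref{f}). We do not decide whether blow-up is possible with $S=S(x,u,v)$, or with $f(v)=v$ for all $v$. The constant $K$ is extremely large.

\medskip\noindent
{\bf Key steps in our analysis.}\quad
We may assume that $x_0=0$. We substitute $v=1-\kappa w$, and write $u$ and $m$ in place of $u/\kappa$ and $m/\kappa$. It is then essentially sufficient to find a collapsing solution of
\begin{equation}\label{sys}
 u_t=\Delta u-\nabla\cdot J,\qquad w_t=\Delta w+ug(w),\qquad |J|\le Ku|\nabla w|,
\end{equation}
where $g(w):=(1-\kappa w)\zeta(w)$.

In Sections \ref{s2}--\ref{s4} we pretend that $w$ may be any bounded heat potential, and steer a Brownian particle with a drift bounded by a multiple of its gradient. The core is Lemma \ref{carrier}. It provides devices which contract the position of the particle with smaller and smaller probability of failure, but with uniformly bounded potential. The particle is carried along a very fast path. If it is lost, it is recaptured by larger traps that open only after the path has moved on, and is then sent back by a still faster route. The point is that a forward Brownian path meets these traps, whereas the backward heat kernel from the main path hardly sees them.

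In Sections \ref{s5} and \ref{s6} we produce this potential by actual consumption. Since $g=0$ on $[0,1]$, consumption can be confined to tiny, controlled ``flames''.

The first part borrows the principle of hierarchical error correction from reliable computation (\cite{G}). The second is inspired by flame balls (\cite{Z}) and by the homogenization of small holes (\cite{CM}). Fast moving drifts have been used for counterexamples in a different setting in \cite{AD}.

\section{Steering a Brownian particle by traps}\label{s2}
We write $G$ for the heat kernel on $\R^3$, $G*F$ for convolution in space and time, $B(y,\rho)$ for closed balls, and $x':=(x_2,x_3)$. The parabolic distance of $(x,t)$ and $(y,t')$ is $(|x-y|^2+|t-t'|)^{1/2}$.

\begin{defi}
 A {\em trap} is a triple $Q=(y,t_Q,\rho)\in\R^3\times\R\times(0,\infty)$. Its {\em weight} is $\rho^3$, and its {\em potential} is
 \[
  \Gamma_Q(x,t):=\rho^3\big(\rho^2+|x-y|^2+t-t_Q\big)^{-3/2}\,\mathbf 1_{\{t\ge t_Q\}} .
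 \]
 The weight and the potential $\Gamma$ of a finite family of traps are the respective sums.
\end{defi}
Let $R\ge1$ and $\lambda,\gamma\in(0,1)$ be given. Constants $\vartheta\in(0,\frac12]$, $A>0$ and $c_0>0$ will be chosen in Lemma \ref{trap}. To each trap of a finite family we assign a {\em firing time} $t_Q'\in[t_Q+\frac12\vartheta\rho^2,t_Q+\vartheta\rho^2]$ and a random amplitude $\alpha_Q$, uniformly distributed in $[1,2]$. We set
\begin{equation}\label{W}
 W:=W_0+\gamma\sum_Q\alpha_Q\Phi_Q,\qquad \Phi_Q(\cdot,t):=\mathbf 1_{\{t>t_Q'\}}\,e^{(t-t_Q')\Delta}\mathbf 1_{y+[0,\rho]^3},
\end{equation}
where $W_0$ is any deterministic finite sum of the same type. Note that $\Phi_Q\le C\Gamma_Q$ with an absolute constant $C$.

The particle moves according to $dX_t=b_t\,dt+\sqrt2\,dB_t$. Its initial position, the Brownian motion $B$ and all amplitudes are independent. We let $\F_t$ be generated by the initial position, by $B$ up to time $t$, and by those $\alpha_Q$ for which $t_Q'\le t$.

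To {\em use} the trap $Q$ with target $z\in B(y,R\rho)$ means to take, for $t\in[t_Q,t_Q+\rho^2]$,
\begin{equation}\label{drift}
 b_t=\frac A\rho\cdot\frac{z-X_t}{|z-X_t|}\quad\mbox{if } t\ge t_Q+\vartheta\rho^2,\ \ X_t\in B(y,4R\rho)\ \mbox{ and }\ |\nabla W(X_t,t)|\ge\frac{c_0}\rho ,
\end{equation}
and $b_t=0$ otherwise. A {\em plan} is a finite family of traps together with a non-anticipating rule that uses at most one of them at a time. When no trap is used, $b_t=0$. Since equations with bounded measurable drift have unique strong solutions (\cite{V}), a plan defines an adapted process $X$. All traps of a plan contribute to $W$, whether they are used or not.

Averaging over $\alpha_Q$ makes a trap reliable regardless of its surroundings:

\begin{lem}\label{trap}
 There are $\vartheta,A,c_0$, depending only on $R,\lambda,\gamma$, such that if $X_{t_Q}\in B(y,R\rho)$ and $Q$ is used with target $z$, then
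 $\mathbb P\big(X_{t_Q+\rho^2}\in B(z,\rho/R)\,\big|\,\F_{t_Q}\big)\ge1-\lambda$.
\end{lem}
\proof
By scaling we may take $Q=(0,0,1)$. Let $X^0$ be the process obtained by omitting the condition on $\nabla W$ in (\ref{drift}). If $\vartheta$ is small, it moves by less than $\frac12$ before time $\vartheta$, with probability close to $1$. Afterwards it is pushed towards $z$ with strength $A$ throughout $B(z,3R)$. We can therefore fix $\vartheta$ and then $A$ such that $X^0_1\in B(z,1/R)$ with probability at least $1-\frac\lambda2$, uniformly in the starting point and in $z$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\mathbb P(X^0_t\in E)\le C|E|^{1/2}$ for $t\in[\vartheta,1]$, with $C=C(A,\vartheta)$.

Now condition on all amplitudes, and let $E_t:=\{x\in B(0,4R):|\nabla W(x,t)|<c_0\}$. The relative entropy of the law of $X^0$ with respect to that of $X$ equals
\[
 \frac{A^2}4\int_\vartheta^1\mathbb P(X_t^0\in E_t)\,dt\le \frac{CA^2}{4}\int_\vartheta^1|E_t|^{1/2}dt .
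\]
The amplitude $\alpha_Q$ is independent of $\F_0$ and of the other amplitudes, and $\nabla W$ is affine in $\alpha_Q$ with slope $\gamma\nabla\Phi_Q$. Hence the mean of $|E_t|$ with respect to $\alpha_Q$ is at most $\omega(t-t_Q')$, where
\[
 \omega(\tau):=\int_{B(0,4R)}\min\Big\{1,\frac{2c_0}{\gamma|\nabla e^{\tau\Delta}\mathbf 1_{[0,1]^3}|}\Big\}dx .
\]
By analyticity the denominator is positive a.e. Thus $\int_0^1\omega^{1/2}\to0$ as $c_0\to0$, and Pinsker's inequality completes the proof.
\qed

We shall often use the following fact. If on $[t_1,t_2]$ the drift acts only while the particle lies in a ball $\mathcal B$, then
\begin{equation}\label{osc}
 \operatorname{dist}(X_t,\mathcal B)\le\operatorname{dist}(X_{t_1},\mathcal B)+\operatorname{osc}_{[t_1,t_2]}\big(\sqrt2B\big)\qquad\mbox{for }t\in[t_1,t_2].
\end{equation}
This oscillation is independent of $\F_{t_1}$ and has Gaussian tails on the scale $\sqrt{t_2-t_1}$.

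\section{Carriers with uniformly bounded potential}\label{s3}
We take $P_1$ large, put
\[
 P_{s+1}:=P_s^{3/2},\qquad R:=P_1^{17},
\]
and then take $\lambda$ small. Throughout this section, $C$ denotes absolute constants; in particular they do not depend on $s$, $P_1$ or $\lambda$. We further set $D_{s+1}:=D_s+C_\star4^{-s}$, where $D_1$ and $C_\star$ are large absolute constants, so that $D:=\sup_sD_s<\infty$.

\begin{defi}\label{dcar}
 Let $|z|\le1$ and $P=P_s$. A {\em carrier of generation $s$} with displacement $z$ is a plan on $[0,1]$ such that:
 \begin{itemize}
 \item[(i)] if $X_0\in B(0,P^{-1})$, then $X_1\in B(z,P^{-2})$ with conditional probability at least $1-P^{-500}$, whatever other traps contribute to $W$;
 \item[(ii)] its weight is at most $P^{-1}$, and the balls $B(y,4R\rho)$ of its traps lie in $B(0,P^{15})$;
 \item[(iii)] $\Gamma\le D_s$ everywhere, and $\Gamma\le P^{-1}$ for $t\ge1$.
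 \end{itemize}
\end{defi}
Translation and parabolic rescaling by a factor $a$ give carriers {\em of scale $a$}. These have duration $a^2$, input radius $a/P$, output radius $a/P^2$ and weight at most $a^3/P$, and they obey the same bounds on $\Gamma$. A carrier {\em fails} if the particle misses its output ball.

\begin{lem}\label{carrier}
 For all $s\ge1$ and $|z|\le1$ there is a carrier of generation $s$ with displacement $z$. It has at most $P_s^C$ traps, all of size $\rho\ge P_s^{-C}$.
\end{lem}
The proof is by induction. In Lemmas \ref{chain}--\ref{line} we assume that carriers of the generations $1,\dots,s$ are available, and we write $P:=P_s$.

\begin{lem}\label{chain}
 Consider carriers of the same generation $k$ and scale $a$ with non-overlapping time intervals. At any $(x,t)$, those not active at time $t$ contribute at most $C/P_k$ to the potential. The active one contributes at most $1/P_k$, unless $x$ lies within $2aP_k^{15}$ of its starting point.
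\end{lem}
\proof
By (ii) and (iii), a carrier that ended at least $ja^2$ before $t$ contributes at most $P_k^{-1}\min\{1,j^{-3/2}\}$. The second claim follows from (ii).
\qed

We next define the {\em launcher} of scale $1$, centered at the origin and starting at time $0$. It begins with the trap $(0,0,1)$, with target $4e_2$. This is followed by {\em stages} $k=1,\dots,s$, which consist of carriers of generation $k$. In stage $k$,
\begin{itemize}
\item $\lceil2^{k+1}P_k^{16}\rceil$ carriers of scale $P_k^{-16}$ move the particle along the segment $[2^{k+1}e_2,2^{k+2}e_2]$;
\item then carriers with zero displacement and scales $P_k^{-17},P_k^{-18},\dots,P_k^{-119}$ contract its position.
\end{itemize}
Each output ball lies in the next input ball. The launcher is abandoned at the first failure.

Stage $k$ acts within distance $1/P_k$ of its segment. Its weight and its duration are at most $4^{-k}$, and it fails with probability at most $2^{k+2}P_k^{-484}$. The launcher therefore lasts at most two units of time. If successful, it takes the particle from $B(0,R)$ to $B(2^{s+2}e_2,P^{-121})$. Launchers of scale $\rho$ are obtained by rescaling.

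Let $n$ be the least integer with $8^n\ge P^{1/4}$. Launchers of increasing scales recapture a lost particle very reliably:

\begin{lem}\label{rescue}
 Let $\rho_i=8^i\rho_0$. For $0\le i<n$ let $L_i$ be a launcher of scale $\rho_i$, centered within $2\rho_i$ of a point $x^0$ and starting at a time in $t^0+[9\rho_i^2,12\rho_i^2]$. Suppose that $X_{t^0}\in B(x^0,\rho_0)$, and that until $L_0$ starts the drift acts only in this ball. Let $L_i$ be used if no earlier launcher has succeeded and the particle lies in $B(x^0,(R-2)\rho_i)$ when $L_i$ starts. Then, with conditional probability at least $1-CP^{-1000}$, one of the launchers succeeds.
\end{lem}
\proof
Let $q:=6000$, and let $Y_i:=1+|X-x^0|/\rho_i$, evaluated at the starting time of $L_i$ (for $i=n$, at $t^0+9\rho_n^2$). Let $\omega$ be the oscillation of $\sqrt2B/\rho_i$ between the starting times with indices $i$ and $i+1$. Its moments are bounded by absolute constants.

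If $Y_i>R-1$, no drift acts and $Y_{i+1}\le1+(Y_i+\omega)/8$. Since $R$ is large, the conditional mean of $Y_{i+1}^q$ is at most $4^{-q}Y_i^q$.

Otherwise $L_i$ is used. By (\ref{osc}) we have $Y_{i+1}\le C(R+\omega)$ if its first trap fails, and $Y_{i+1}\le C(2^k+\omega)$ if stage $k$ fails. By the Cauchy--Schwarz inequality, the conditional mean of $Y_{i+1}^q\mathbf 1_{\{L_i\ \rm fails\}}$ is at most
\[
 CR^q\lambda^{1/2}+C\sum_{k\ge1}2^{kq}\big(2^kP_k^{-484}\big)^{1/2}\le4^{-q},
\]
provided that $P_1$ is large and $\lambda$ is small.

As $\mathbb EY_0^q\le C$ by (\ref{osc}), the probability that no launcher succeeds is at most $C4^{-qn}\le CP^{-q/6}$.
\qed

The following estimate is the reason why the potential remains bounded. Stage $k$ is far enough from the axis to feel the large traps only by an amount of order $4^{-k}$.

\begin{lem}\label{array}
 Let $\rho_i=8^i\rho_0$ and $c\ge P/\rho_0$. Consider finitely many launchers, at most one for each $(i,j)\in\mathbb N_0\times\mathbb Z$, having scale $\rho_i$, center $4j\rho_ie_1$ and starting time in $4j\rho_i/c+[9\rho_i^2,12\rho_i^2]$. Put
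 \[
  \theta:=t-\frac{x_1}c,\qquad \Psi(x,t):=P^{-2}+\frac{\theta}{\theta+|x'|^2}\,\mathbf 1_{\{\theta\ge8\rho_0^2\}} .
 \]
 Call $(x,t)$ {\em served by stage $k$} if, for some launcher of scale $\rho_i$, stage $k$ is active at time $t$ and $x$ lies within $\rho_i$ of its segment. At such points $\theta\ge8\rho_0^2$ and $\Gamma\le D_k+C4^{-k}$. At all other points $\Gamma\le C\Psi$.
\end{lem}
\proof
The {\em slab} of a launcher is the set where $|x_1-4j\rho_i|\le\rho_i$ and $t$ lies at most $3\rho_i^2$ after its start. In the slab we have $8\rho_i^2\le\theta\le16\rho_i^2$, so that different slabs are disjoint.

Call a stage {\em near} if $(x,t)$ lies in the slab of its launcher and $x$ is within $\rho_i$ of its segment. At most two stages are near. If stage $k$ is near, then $4^{-k}/C\le\Psi\le C4^{-k}$. By Lemma \ref{chain}, applied to each of its $104$ scales, this stage contributes at most $C/P_k\le C\Psi$, plus $D_k$ if it is active. It remains to bound all other contributions by $C\Psi$.

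Regard the first trap of a launcher as stage $0$, which is never near. Fix $i$ and $k\ge0$, and let $d$ be the parabolic distance from $(x,t)$ to those traps of the stages $k$ of scale $\rho_i$ which have started and do not belong to a near stage. If $k\ge1$, then $d\ge\rho_i/2$. Each such stage has weight at most $4^{-k}\rho_i^3$, so summation over $j$ bounds their contribution by
\begin{equation}\label{sumj}
 C4^{-k}\frac{\rho_i^2}{\rho_i^2+d^2}.
\end{equation}

If $\theta<8\rho_i^2$, a launcher that has started satisfies $x_1-4j\rho_i\ge c\rho_i^2\ge8^iP\rho_i$. Hence the terms (\ref{sumj}) with such $i$ add up to at most $CP^{-2}$.

If $\theta\ge8\rho_i^2$, we note that each trap satisfies $t_Q-y_1/c\le15\rho_i^2$. Therefore
\[
 \theta\le d^2+15\rho_i^2+d/c\le C(\rho_i^2+d^2).
\]
Moreover, either $|x'|\ge2^{k+4}\rho_i$ and thus $d\ge|x'|/2$, or else $4^{-k}\le C\rho_i^2/|x'|^2$. Summing over $k$ and using $\rho_i^2\le\theta$, we obtain the bound $C\rho_i^2/(\theta+|x'|^2)$. The sum of $\rho_i^2$ over these $i$ is at most $C\theta$.
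\qed

We now protect a chain of carriers against any single failure.

\begin{lem}\label{line}
 Let $\xi(t)$, $t\in[t_1,t_2]$, be a uniform straight motion with speed $c\in[P^{21},4P^{21}]$, where $\frac18\le t_2-t_1\le1$. There is a plan on $[t_1,t_2]$ which takes the particle from $B(\xi(t_1),P^{-37})$ to $B(\xi(t_2),P^{-10})$ with conditional probability at least $1-P^{-800}$. Its weight is at most $P^{-18}$, its traps satisfy $|y-\xi(t_Q)|\le P^{-10}$ and $4R\rho\le1$, and
 \[
  \Gamma\le\max_{k\le s}\,(D_k+C4^{-k}).
 \]
\end{lem}
\proof
We may assume that $t_1=0$ and $\xi(t)=cte_1$. The plan has three components.

{\em Main carriers.} Let $\tau:=P^{-72}+P^{-75}$. For $0\le l\le t_2/\tau-1$, a carrier of generation $s$ and scale $P^{-36}$ starts at time $l\tau$ and moves the particle from $\xi(l\tau)$ to $\xi((l+1)\tau)$. It is followed by a {\em gap} of length $P^{-75}$. There are at most $P^{72}$ main carriers, and each acts within $P^{-21}$ of its starting point.

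{\em Launchers.} Let $\rho_0:=P^{-20}$, so that $\rho_i=8^i\rho_0<P^{-79/4}$ for $i<n$. We place a launcher of scale $\rho_i$ at $4j\rho_ie_1$ whenever $i<n$ and $0\le4j\rho_i\le c(t_2-P^{-39})+2\rho_i$. These are at most $P^{42}$ launchers. In every gap we can therefore reserve for each of them its own slot of length $P^{-117}$. As $\tau<\rho_0^2$, we can choose its starting time in $4j\rho_i/c+[10\rho_i^2,11\rho_i^2]$ so that it ends at the beginning of one of its slots.

{\em Couriers.} In this slot, a chain of carriers of generation $s$ and scale $P^{-120}$ continues from the end point of the launcher. It ascends vertically to the plane $x_3=P^{-15}$, runs within this plane to the point above $\xi(t')$, where $t'$ is the end of the gap, and descends vertically to $\xi(t')$. The path has length at most $P^{-14}$. So at most $P^{107}$ carriers are needed, and they fit into the slot.

The particle follows the main carriers. At the first failure of a main carrier with starting time $t^0\le t_2-P^{-39}$, we apply the rule from Lemma \ref{rescue} with $x^0=\xi(t^0)$. After a successful launcher the particle follows the courier, waits until the gap ends, and rejoins the main carriers. After any other mishap no further trap is used.

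We estimate the probabilities of the possible mishaps.
\begin{itemize}
\item The particle leaves the next input ball while waiting in some gap: at most $CP^{72}e^{-P/C}$.
\item A rescue is needed and fails: at most $CP^{72-1000}$, by Lemma \ref{rescue}.
\item A first failure is followed by a second one in a courier or a main carrier: at most $P^{72-500}\cdot P^{108-500}=P^{-820}$.
\end{itemize}
If none of these occurs, the particle lies in the input ball of some main carrier that starts after $t_2-P^{-39}$. From then on the drift acts only in $B(\xi(t_2),P^{-17})$, and (\ref{osc}) yields the asserted probability.

The total weight is at most $P^{-36}+P^{-211}+Cc\rho_{n-1}^2\le P^{-18}$. The statements on $y$ and $\rho$ are immediate from the construction.

Finally, the main carriers and those in the couriers have non-overlapping time intervals and only two scales. By Lemma \ref{chain} they contribute at most $C/P$, plus $D_s$ in the small ball around the active one. Outside this ball the claimed bound follows from Lemma \ref{array}, as $\Psi\le2$ and $D_1$ is large. Inside it, we check that the point is not served and that $\Psi\le C4^{-s}$.
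\begin{itemize}
\item Near a main carrier or a descending leg we have $\theta<8\rho_0^2$.
\item Near a horizontal leg we have $\theta\le16\rho_{n-1}^2$ and $|x'|\ge\frac12P^{-15}$, which is far from all segments.
\item Near an ascending leg, the point lies in the slab of the launcher that has just ended, and $\theta\le16\rho_i^2$, $|x'|\ge2^{s+1}\rho_i$.
\end{itemize}
Thus $\Gamma\le D_s+C4^{-s}$ at these points.
\qed

\noindent{\sc Proof} of Lemma \ref{carrier}.\quad
Let first $s=1$, $P=P_1$ and $\rho:=P^{-4}$. We successively use the traps $(z,j\rho^2,\rho)$ with target $z$, for all $j\ge0$ with $(j+1)\rho^2\le1-P^{-5}$. The probability of failure is at most $P^8\lambda+Ce^{-P/C}$, and the weight is at most $P^{-4}$. The potential is bounded by $\sum_{j\ge1}j^{-3/2}\le3$ everywhere, and by $CP^{-3/2}$ for $t\ge1$. Since $4R\rho=4P^{13}$, this is a carrier.

To pass from $s$ to $s+1$, let $P=P_s$. We first construct a plan on $[0,\frac12]$ leading from $B(0,P^{-3/2})$ to $B(P^{21}e_1,P^{-3})$.

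Let $\rho_i:=8^iP^{-3/2}$ for $i<n$, so that $\rho_i<P^{-5/4}$. At the origin we place launchers of scale $\rho_i$ starting at $10\rho_i^2$. The $i$-th one ends at some time $\tau_i$ at the point $2^{s+2}\rho_ie_2$. From there a plan as in Lemma \ref{line}, called the $i$-th {\em line}, leads to $P^{21}e_1+iP^{-4}e_2$ and arrives at time $\frac12-P^{-7}$.

The particle tries the launchers as in Lemma \ref{rescue}, follows the corresponding line, and then waits. It misses $B(P^{21}e_1,P^{-3})$ with probability at most
\[
 CP^{-1000}+P^{-800}+Ce^{-P/C}\le\tfrac12P^{-750}.
\]
The launchers have total weight at most $CP^{-15/4}$, and the lines at most $nP^{-18}$. Hence the total weight is at most $\frac12P^{-3/2}$, and for $t\ge\frac12$ we have
\[
 \Gamma\le CP^{-15/4}+nP^{-18+21/2}\le\tfrac12P^{-3/2}.
\]

To bound $\Gamma$ elsewhere, call $(x,t)$ {\em close} to a line if its parabolic distance to some trap of this line that has already started is less than $P^{-5}$. A line contributes at most $P^{-3}$ at points not close to it. The segments of different lines are at least $\frac12P^{-4}$ apart, so a point is close to at most one line.

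If it is close to none, we apply Lemma \ref{array} with $c=P^{21}$. Suppose that it is close to the $i$-th line. If $x_1\ge2$, the launchers contribute at most their weight. If $x_1<2$, then $\tau_i\le t\le\tau_i+2P^{-10}$ and $x_2\ge2^{s+1}\rho_i$. No launcher is active at such a time, and Lemma \ref{array} bounds their contribution by $C4^{-s}$. In all cases,
\[
 \Gamma\le\max_{k\le s}\,(D_k+C4^{-k}).
\]

Any $z$ with $|z|\le1$ is a sum of two vectors of length $P^{21}$. We run two suitably rotated and translated copies of the above plan in succession. The first adds at most $P^{-3/2}$ to the potential of the second, and all traps act in $B(0,P^{22})\subset B(0,P_{s+1}^{15})$. If $C_\star$ is large, we have thus obtained a carrier of generation $s+1$.

It consists of at most $P_s^C$ single traps and carriers of earlier generations, all of scale at least $P_s^{-C}$. Since $\prod_{k\le s}P_k\le P_s^3$, the last statement of the lemma follows by induction.
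\qed

\section{Collapse in a linear problem}\label{s4}
From now on $P_1$, $R$ and $\lambda$ are fixed. Let $(p_k)_{k\ge0}$ be the nondecreasing sequence in which each $P_s$ with $s\ge s_0$ occurs exactly $s$ times. Here $s_0\ge100$ is so large that $\sum_kp_k^{-1}\le\eta/8$. For small $a_0>0$ we set
\begin{equation}\label{ak}
 a_{k+1}:=a_kp_{k+1}p_k^{-2},\qquad t_0:=0,\qquad t_{k+1}:=t_k+a_k^2,\qquad T:=\lim_{k\to\infty}t_k\le2a_0^2 .
\end{equation}
Then $p_k^{-1}\le a_{k+1}/a_k\le p_k^{-1/2}$ and $\log(a_0/a_k)/\log p_k\to\infty$. Hence
\begin{equation}\label{small}
 \sum_kp_k^Ca_k^\mu\to0\quad\mbox{as }a_0\to0,\qquad\mbox{for all }C>0\mbox{ and }\mu>0 .
\end{equation}

We call $[t_k,t_{k+1}]$ {\em step $k$}. In the {\em variables of step $k$}, lengths are measured in units of $a_k$, time is $(t-t_k)/a_k^2$, and densities are multiplied by $a_k^2$. This leaves (\ref{sys}) invariant. In these variables we write $p:=p_k$ and $\eps:=a_k^{1/2}$.

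The notation $E\lesssim E'$ means that $E\le Cp^CE'$ with $C$ independent of $k$ and $a_0$, and $E\approx E'$ means that $E\lesssim E'\lesssim E$. By $o(1)$ we denote quantities tending to zero as $a_0\to0$, uniformly in $k$. By (\ref{small}), terms that are $\lesssim\eps^\mu$ with some $\mu>0$ are $o(1)$ even after summation over all steps.

\begin{lem}\label{lin}
 Let $\gamma\in(0,1)$. There are $K_0>0$ and $c_0>0$, depending only on $\gamma$, such that for all small $a_0$ the following holds. There exist a sum $W$ as in (\ref{W}), with deterministic amplitudes and finitely many traps in each step, and smooth functions $\ou\ge0$ and $\oJ$ on $\R^3\times[0,T)$ such that
 \[
  \ou_t=\Delta\ou-\nabla\cdot\oJ,\qquad \int_{\R^3}\ou=\Big(1-\frac\eta4\Big)m,\qquad\int_{B(0,a_k)}\ou(\cdot,t_k)\ge\Big(1-\frac{3\eta}4\Big)m .
 \]
 The support of $\ou(\cdot,0)$ shrinks to the origin as $a_0\to0$, and $W\le C_1\gamma$ with an absolute constant $C_1$. Moreover, in step $k$ and in its variables:
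 \begin{itemize}
 \item[(i)] There are $\lesssim1$ traps. They have sizes $\approx1$, their cubes lie in $B(0,p^{15})$, and their firing times have distances $\approx1$ from each other and from $0$ and $1$.
 \item[(ii)] $\supp\oJ\subset B(0,p^{15})\times(0,1)$ and $|\oJ|\lesssim\eps^{-2}$. On $\supp\oJ$ we have $|\nabla W|\ge c_0/2$ and $|\oJ|\le K_0\ou|\nabla W|$.
 \item[(iii)] $\ou\lesssim\eps^{-2}$ and $|\ou(x,t)-\ou(y,t')|\lesssim\eps^{-2}(|x-y|^2+|t-t'|)^{1/4}$.
 \item[(iv)] There is a nonnegative solution $\underline u$ of the heat equation for $t\ge0$ such that $\underline u\le\ou$ up to the final time, and $\underline u\gtrsim\eps^{-2}$ on $Z:=B(0,4p^{30})\times[0,1]$.
 \end{itemize}
\end{lem}
\proof
In step $k$ we use a carrier of scale $a_k$ with zero displacement, of the generation $s$ for which $P_s=p_k$. By (\ref{ak}), its output ball is the input ball of the next one. Lemma \ref{carrier} allows us to choose the firing times so that (i) holds. By Definition \ref{dcar} the total potential is at most $D+\sum_kp_k^{-1}$, which gives the bound on $W$.

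We construct $\ou$ as the sum of a {\em cargo} $h$ and of {\em released} parts, which solve the heat equation. Initially the cargo is smooth, has mass $(1-\frac\eta2)m$, and is supported in $B(0,a_0/p_0)$. There is also a smooth released part of mass $\frac\eta4m$, given by a fixed positive bump on $B(0,2)$ rescaled to the length $8p_0^{30}a_0$. At time $t_k$ we release all of the cargo outside $B(0,a_k/p_k)$, and the fraction $1/p_k$ of the cargo inside this ball.

Let $X_{t_k}$ be distributed according to the normalized remaining cargo. The amplitudes of the earlier steps are already fixed. By Fubini's theorem we can fix those of step $k$ such that the carrier fails with probability at most $p_k^{-500}$.

By It\^o's formula, the law of $X_t$ then solves the Fokker--Planck equation with the drift $\mathbb E(b_t\,|\,X_t=x)$ (cf.~\cite{Gy}). According to (\ref{drift}), in the variables of step $k$ this drift is $\lesssim1$, is bounded by $(A/c_0)|\nabla W|$, and vanishes unless $|x|\le p^{15}$ and $|\nabla W|\ge c_0$.

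By truncation and mollification we approximate it boundedly a.e.~by smooth drifts $b$ with $|b|\le K_0|\nabla W|$, where $K_0:=2A/c_0$. We can take them compactly supported in the set where $|x|<p^{15}$, $|\nabla W|>c_0/2$, and $t\in(0,1)$ is not a firing time. Duhamel's formula and Gronwall's lemma show that the corresponding solutions converge in $L^1$. Hence for one such $b$, the solution of $h_t=\Delta h-\nabla\cdot(hb)$ has at most the fraction $2p_k^{-500}$ of its mass outside the output ball at the end of the step.

We put $\oJ:=hb$. The cargo always has mass at least $(1-\frac{3\eta}4)m$. In the variables of step $k$, the function $\ou$ has mass $\lesssim\eps^{-2}$, and $|\oJ|\lesssim\ou$ up to the end of this step. The usual $L^1$-$L^\infty$ smoothing estimate and Duhamel's formula give (iii), and then also (ii).

For $k<100$, the initially released part satisfies (iv). For $k\ge100$ we take the part released inside the input ball at time $t_{k-100}$, which has mass $\gtrsim1$ in the original variables. Since $p_k\le p_{k-100}^{3/2}$, we have $4p_k^{30}a_k\le a_{k-100}\le p_k^{100}a_k$. During step $k$ the time elapsed since the release lies between $a_{k-100}^2$ and $2a_{k-100}^2$. So (iv) follows from the form of $G$.
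\qed

\section{Flames. Construction of $u$}\label{s5}
We shall realize $W$ by adding to $\ou$ small bumps $\beta$, held together by the flux $\nabla\beta$. Each bump must lie where $w\ge2$, so that it consumes, and $\nabla w$ must not vanish where $\nabla\beta\ne0$. The next lemma shows that a bump can be split into two without violating these requirements. We write $\Np\varphi:=\varphi*\frac1{4\pi|x|}$.

\begin{lem}\label{split}
 There exist $L\ge10$, $c_1>0$, $C_2>0$ and a smooth family $(\beta^\mu)_{\mu\in[0,1]}$ of nonnegative functions in $C_0^\infty(B(0,5L))$, constant near $\mu=0$ and $\mu=1$, such that $\beta^1=\beta^0+\beta^0(\cdot-Le_1)$ and the following holds. Whenever $\varphi=\beta^\mu$, or $\varphi=\beta^0+\beta^0(\cdot-y)$ with $|y|\ge L$, we have
 \[
  4\le\Np\varphi\le C_2\quad\mbox{on }\supp\varphi,\qquad|\nabla\Np\varphi|\ge c_1\quad\mbox{on }\supp\nabla\varphi .
 \]
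\end{lem}
\proof
Let $\psi_0\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\psi:=\psi_0(|\cdot|)$. Then $|\nabla\Np\psi|\ge c>0$ on the shell $\{1\le|x|\le2\}$. We choose $L\ge10$ such that $|\nabla\Np\psi|\le c/4$ for $|x|\ge L-2$. This gives the gradient bound for $\psi+\psi(\cdot-y)$ with $|y|\ge L$.

For small $\ell>0$ and $\mu_1,\mu_2\in[0,1]$, let
\[
 \varphi_0:=\psi+\mu_1\psi(\cdot-Le_1),\qquad \varphi:=\varphi_0+\mu_2(1-\varphi_0)\,\psi_0\Big(\frac{|x'|}\ell\Big)\psi_0\Big(\frac{|x_1|}{2L}\Big).
\]
We move $(\mu_1,\mu_2)$ along the sides of the unit square from $(0,0)$ to $(0,1)$, then to $(1,1)$, and then to $(1,0)$. Each $\varphi$ depends only on $x_1$ and $|x'|$, and is nonincreasing in $|x'|$. By reflection, $x'\cdot\nabla_{x'}\Np\varphi<0$ off the axis.

In the tube $\{|x'|<\ell\}$, the support of $\nabla\varphi$ is contained in the ends $\{2L\le|x_1|\le4L\}$ if $\mu_2=1$. If $\mu_1\in\{0,1\}$, it is contained in these ends and the shells of the one or two bumps in $\varphi_0$. On these sets $|\nabla\Np\varphi_0|$ is bounded below independently of $\ell$, whereas $\|\nabla\Np(\varphi-\varphi_0)\|_{L^\infty}\to0$ as $\ell\to0$.

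For fixed small $\ell$, compactness thus yields a uniform gradient bound. It remains to multiply all functions by a large constant.
\qed

A {\em flame} with center $\xi$ and radius $r$ is the function $r^{-2}\beta^0((\cdot-\xi)/r)$. It {\em splits} by running through $r^{-2}\beta^\mu((\cdot-\xi)/r)$, and during this process we regard it as a single flame.

We let $R_1\ge10L$ be large, and then $\delta\in(0,R_1^{-3})$ and $\gamma$ small. These absolute constants are fixed in Lemma \ref{hot}. We put $\kappa_0:=\delta/(C_2+1)$, so that $|g-1|\le\delta$ on $[2,C_2+1]$.

\medskip\noindent
{\bf The schedule of the flames.}\quad
We work in the variables of step $k$ and set
\[
 \tau:=\eps^{21/16},\qquad\sigma:=\eps^{1/100}.
\]
The cube of each trap $Q$ is divided into congruent cells with side $d\in[\eps^{3/8},2\eps^{3/8}]$. There are $\lesssim\eps^{-9/8}$ cells in total.

One flame, the {\em pilot}, exists at all times. It rests at $2p^{15}e_1$, except in the windows $[t_Q'-\sigma,t_Q'+\sigma]$ and in $[1-2\sigma,1]$. During $[1-2\sigma,1-\sigma]$ it travels to its resting place for step $k+1$, where it then stays.

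Shortly before $t_Q'$ the pilot travels to a vertex of the cube of $Q$. From $t_Q'$ on, it moves along the edges of the cells and visits each cell once. In a visit to the cell with center $y$, it goes from a vertex to $y-Lre_1$ within the half-space $\{x_1\le y_1-Lr\}$, splits, and returns the same way. This leaves a {\em static flame} of radius $r$ at $y$.

Each edge, approach, splitting and return takes time $\tau$. All cells are thus visited within a time $\lesssim\eps^{3/16}$. The pilot then waits at a vertex until $t_Q'+\frac\sigma2$ and travels back. All its motions are smooth, with speed $\lesssim d/\tau\approx\eps^{-15/16}$, and stay in $B(0,3p^{30})$.

The radius of the pilot is kept fixed during visits and is otherwise adjusted smoothly on the time scale $\tau$. By Lemma \ref{lin} (iii) and (iv), this can be done in such a way that, for every flame,
\begin{equation}\label{radius}
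 r^2\ou=\delta(1+o(1))\quad\mbox{on }B(\xi,R_1r),\qquad\mbox{and hence}\quad r\approx\eps .
\end{equation}

Each static flame $\beta_i$ is {\em switched off} at a time
\begin{equation}\label{off}
 s_i\in[t_Q'+\eps^{1/7},\,t_Q'+\eps^{1/9}],
\end{equation}
to be specified in Section \ref{s6}. This means that it is multiplied by a smooth function $\theta_i(t)$ decreasing from $1$ to $0$ on $[s_i,s_i+\eps^3]$. At these times the pilot is waiting at a vertex.

Let $\beta$ be the sum of all flames, and let $\dot\beta$ be $\beta_t$ without the terms $\theta_i'\beta_i$. If $\xi(t)$ and $r$ refer to the pilot, then
\begin{equation}\label{slow}
 |\dot\beta|\lesssim\eps^{-4+1/16}\,\mathbf 1_{B(\xi(t),5Lr)} .
\end{equation}
The {\em zone} of a flame is the ball $B(\xi,R_1r)$. For a static flame it is present from the end of the splitting until the time $s_i+R_1^2r^2$.

\medskip\noindent
{\bf The density.}\quad
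In each step we choose a smooth $\chi=\chi(t)\in[0,1]$ which vanishes on all intervals $[t_Q'-\sigma,t_Q'+2\sigma]$ and on $[1-2\sigma,1]$, and which equals $1$ outside a set of measure $\lesssim\sigma$. We define
\[
 J:=\chi\oJ+\nabla\beta .
\]
Let $u$ solve $u_t=\Delta u-\nabla\cdot J$ in $\Omega\times(0,T)$ under homogeneous Neumann conditions, with $u_0:=m_0+\ou(\cdot,0)+\beta(\cdot,0)$. The constant $m_0$ is determined by $\int_\Omega u_0=m$, so that $m_0\ge\eta m/(8|\Omega|)$ for small $a_0$.

\begin{lem}\label{dens}
 For every choice of the times in (\ref{off}), and for small $a_0$, we have
 \begin{equation}\label{ulow}
  u\ge\beta+(1-o(1))\ou+\frac{m_0}2\qquad\mbox{in }\Omega\times[0,T).
 \end{equation}
 On the zone of a flame, $u=\beta+z_i+(1+o(1))\ou$. Here $z_i:=G*(-\theta_i'\beta_i)\ge0$ if this is the static flame $\beta_i$, and $z_i:=0$ for the pilot.
\end{lem}
\proof
The solution in $\R^3$ with flux $J$ and data $\ou(\cdot,0)+\beta(\cdot,0)$ is
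\[
 U=\ou+\beta+\sum_kE_k+\sum_iz_i,\qquad E_k:=G*\Big(\mathbf 1_{[t_k,t_{k+1}]}\big[\nabla\cdot((1-\chi)\oJ)-\dot\beta\big]\Big).
\]
In the variables of step $k$, Lemma \ref{lin} (ii) and (\ref{slow}) show that
\[
 |E_k|\lesssim\eps^{-2}\sigma^{1/2}+\eps^{-4+1/16}\eps^2 .
\]
Hence $|E_k|\lesssim\eps^{1/200}\underline u$ on $Z$. Outside $Z$, the function $E_k$ solves the heat equation, and it vanishes at $t=0$ and at spatial infinity. By the maximum principle the same inequality holds everywhere for $t\ge0$. Therefore $\sum_k|E_k|\le o(1)\ou$.

On a given zone, the switch-off of any other static flame either has not begun or lies at parabolic distance $\gtrsim d$. Since a flame has mass $\lesssim\eps$, those of the current step contribute $\lesssim\eps^{-9/8}\cdot\eps d^{-3}\approx\eps^{-5/4}$ to $\sum z_i$. The same bound holds for the sum over the earlier steps, because $a_k$ decreases geometrically. This is $o(1)\ou$.

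Finally, $U$ is nonnegative with mass at most $m$. In a fixed neighborhood of $\partial\Omega$ it solves the heat equation with zero initial data. So $\nabla U$ is bounded on $\partial\Omega$ independently of $a_0$, and $|u-m_0-U|\le C\sqrt T$ in the original variables.
\qed

\section{The signal generated by the flames}\label{s6}
We let $w$ solve $w_t=\Delta w+F$ in $\Omega\times(-a_0^2,T)$ under homogeneous Neumann conditions, with $w(\cdot,-a_0^2)=0$ and
\[
 F:=\beta(\cdot,0)\quad\mbox{for }t<0,\qquad F:=ug(w)\quad\mbox{for }t\ge0 .
\]
By comparison, $0\le w<1/\kappa$, so that $0\le g(w)\le1$.

The {\em output} of a flame is the space-time integral of $F$ over its zone, where overlaps are attributed to the pilot. We now define $s_i$ as the first time in the interval (\ref{off}) at which the output of $\beta_i$ is at least $\gamma\alpha_Qd^3$, or as the right end point if there is no such time. Up to any given time, $u$ and $w$ depend only on earlier switch-offs. This rule therefore determines all $s_i$ successively.

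\begin{lem}\label{hot}
 There are absolute constants $R_1$, $\delta$ and $\gamma$ such that for small $a_0$, in the variables of any step,
 \begin{equation}\label{grad}
  |\nabla w|\ge\frac{c_1}{2r}\quad\mbox{on }\supp\nabla\beta,\qquad|\nabla w|\ge\frac12|\nabla W|\quad\mbox{on }\supp(\chi\oJ),
 \end{equation}
 where $r$ is the radius of the flame in question.
\end{lem}
\proof
Consider the property
\begin{equation}\label{H}
 \begin{array}{l}
 w<1\ \mbox{ outside the zones, and}\\[1mm]
 2<w<C_2+1\ \mbox{ on the support of each flame whose switch-off has not begun.}
 \end{array}
\end{equation}
We assume (\ref{H}) up to some time and derive it with the better constants $\frac34$, $3$ and $C_2+\frac12$. The argument also applies at $t=0$, so by continuity (\ref{H}) then holds throughout. In this proof, constants $C$ written explicitly are absolute.

\medskip
{\em Step 1: The source.} By (\ref{H}), $F$ vanishes outside the zones. By Lemma \ref{dens} and (\ref{radius}), on the zone of a flame whose switch-off has not begun we have
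\begin{equation}\label{F}
 |F-\beta|\le C\delta r^{-2},\qquad F\ge\tfrac12\beta .
\end{equation}
After $s_i$ we have $0\le F\le\theta_i\beta_i+z_i+C\delta r^{-2}$ on the zone of $\beta_i$.

Since $\delta R_1^3\le1$, the output per unit time of any flame is at most $Cr$. For a static flame it is at least $r/C$ from the departure of the pilot until $s_i$. As $d^3/r\approx\eps^{1/8}$, the time $s_i$ lies in the interior of the interval (\ref{off}). Moreover, the zone disappears before $t_Q'+C\gamma d^3/r$, and the total output differs from $\gamma\alpha_Qd^3$ by $\lesssim\eps^3$.

In particular, $F$ is supported near the origin and has integral $o(1)$ in the original variables. Hence $w-G*F$ and its gradient are $o(1)$, and it is sufficient to estimate $G*F$. We fix a point $(x,t)$ in step $k$.

\medskip
{\em Step 2: Traps with $t\ge t_Q'+\sigma$.} The static flames of $Q$ reproduce the source $\gamma\alpha_Q\mathbf 1_{y+[0,\rho]^3}\delta_{t_Q'}$ of the term $\gamma\alpha_Q\Phi_Q$, up to three errors: displacements by $Cd$ in space, delays of at most $2\eps^{1/9}$, and a relative error $\lesssim\eps^{15/8}$ in the amount. After a time lag of at least $\sigma/2$, the errors in the potential and in its gradient are therefore $\lesssim\eps^{1/9}\sigma^{-3}$.

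We sum over all such traps, including those of earlier steps, and use (\ref{small}). Their contribution equals the corresponding part of $W$ up to $o(1)$, and the same is true for the gradient. In particular, it is at most $C_1\gamma+o(1)$, and its gradient is $\lesssim\sigma^{-2}$.

\medskip
{\em Step 3: The trap with $t_Q'\le t<t_Q'+\sigma$.} There is at most one such trap. We consider its static flames, except the one in a cell containing $x$.

Those farther than $\sigma^{1/4}$ from $x$ contribute $o(1)$, by the Gaussian decay of $G$. By Lemma \ref{lin} (iii), the others have the same radius $r$ up to a factor $1+o(1)$. They emit at a rate at most $Cr$ during a common time interval of length $C\gamma d^3/r$. Their zones are at distance at least $d/4$ from $x$, so that
\[
 \sum d^3\sup_{y\in\rm zone}G(x-y,t')\le C\qquad\mbox{for all }t'>0 .
\]
Hence they contribute at most $C\gamma$.

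For the gradient it is enough to note that each of these flames contributes $\lesssim\eps d^{-2}$. This gives $\lesssim\eps^{-7/8}$ in total.

We now fix $\gamma$ so small that Steps 2 and 3 together contribute at most $\frac14$. The gradient of these contributions is $o(1)/r$ for any flame radius $r$.

\medskip
{\em Step 4: The pilot and the static flame in the cell of $x$.} Let $s_\star:=\eps^{2-1/32}$. What these flames emitted before $t-s_\star$ contributes $\lesssim\eps s_\star^{-1/2}=\eps^{1/64}$ to the potential, and $\lesssim\eps/s_\star=\eps^{-1+1/32}$ to its gradient. The earlier steps are again summable. The recent emission of a flame farther than $d/4$ from $x$ is negligible in the same sense.

Let $\beta_x$ be the sum of the remaining flames at time $t$, and suppose first that no switch-off has begun among them. By the schedule, $\beta_x$ is zero, or a translate of $r^{-2}\varphi(\cdot/r)$ with some $\varphi$ as in Lemma \ref{split}. During $[t-s_\star,t]$ these flames move by $o(1)r$, and by (\ref{slow}) they change by $o(1)r^{-2}$.

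Since $\Np=\int_0^\infty e^{t'\Delta}dt'$, it follows from (\ref{F}) that the present contribution equals $\Np\beta_x(x)$ up to an error $C\delta R_1^2+o(1)$. Its gradient equals $\nabla\Np\beta_x(x)$ up to an error $(C\delta R_1+o(1))/r$. Outside the zones, $\Np\beta_x\le C/R_1$.

Suppose next that $\beta_x$ is the static flame with center $y$, and that $t\ge s_i$. Then the pilot is far away. We have $G*z_i=\int(t-t')e^{(t-t')\Delta}(-\theta_i'\beta_i)\,dt'$, so the bounds on $F$ from Step 1 give a contribution of at most
\[
 Cr\big(r^2+|x-y|^2+t-s_i\big)^{-1/2}+C\delta R_1^2+o(1).
\]
Outside the zone the first term is at most $C/R_1$.

We now fix $R_1$ large and then $\delta$ small. In view of Lemma \ref{split}, this proves the improved form of (\ref{H}). It also proves $|\nabla w|\ge\frac34c_1/r$ on the support of the gradient of any flame whose switch-off has not begun.

A switch-off lasts $\eps^3$, and $F\le Cr^{-2}$ on the zone meanwhile. So it changes $\nabla w$ by only $o(1)/r$ compared with a flame that is kept. This yields the first inequality in (\ref{grad}).

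\medskip
{\em Step 5: The support of $\chi\oJ$.} Here every trap that has fired is covered by Step 2. The pilot has been at distance at least $1$ from $x$ during the preceding time $\gtrsim\sigma$, so it contributes $\lesssim\eps/\sigma$ to $\nabla w$. Thus $\nabla w=\nabla W+o(1)$. Since $|\nabla W|\ge c_0/2$, the second inequality in (\ref{grad}) follows.
\qed

\section{The sensitivity. Proof of Theorem \ref{main}}
\noindent{\sc Proof} of Theorem \ref{main}.\quad
We take $a_0$ small. Then $u$, $w$ and $J$ are smooth in $\bar\Omega\times[0,T)$, and $J$ vanishes near $\partial\Omega$. The supports of $\nabla\beta$ and $\chi\oJ$ are disjoint.

On the first of these, $|J|\le Cr^{-3}$, while $u\ge\frac\delta2r^{-2}$ by (\ref{ulow}) and (\ref{radius}). On the second, $|J|\le K_0\ou|\nabla W|$ and $u\ge\frac12\ou$. By Lemma \ref{hot}, we therefore have $\nabla w\ne0$ on $\supp J$, and
\[
 |J|\le Ku|\nabla w|\qquad\mbox{with}\quad K:=\max\Big\{4K_0,\frac{C}{\delta c_1}\Big\}.
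\]
This $K$ is an absolute constant. Thus (\ref{sys}) holds. The matrix
\[
 S^0(x,t):=-\frac{J\otimes\nabla w}{\kappa u|\nabla w|^2},
\]
extended by zero outside $\supp J$, is smooth in $\bar\Omega\times[0,T)$ and bounded by $K/\kappa$. With $v:=1-\kappa w\in(0,1]$ we have $uS^0\cdot\nabla v=J$ and $v_t=\Delta v-\kappa uf(v)$. Hence $(\kappa u,v)$ solves (\ref{0}) with $S^0$ in place of $S$.

It remains to remove the irregularity of $S^0$ at $t=T$. Let $(\phi_k)_{k\ge0}$ be a smooth partition of unity on $[0,T)$ with $\supp\phi_k\subset(t_{k-1},t_{k+1})$, where $t_{-1}:=-1$. By (\ref{ulow}), Lemma \ref{lin} (iv) and (\ref{small}), there are numbers $M_k>0$ with $M_k\to\infty$ such that $\kappa u\ge2M_k$ on $\supp(\phi_kJ)$. We put
\[
 S(x,t,\tilde u):=\sum_k\phi_k(t)\,\zeta\Big(\frac{\tilde u}{M_k}\Big)\,S^0(x,t),
\]
where each term is extended by zero for $t\ge T$. For bounded $\tilde u$ this sum is finite. So $S$ is smooth on $\bar\Omega\times[0,\infty)^2$ and bounded by $K/\kappa$. Along the solution it coincides with $S^0$.

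Finally, the support of $J(\cdot,t)$ shrinks to the origin as $t\nearrow T$, and the mass of $u$ is conserved. By regularity theory for the heat equation, $u(\cdot,t)$ converges locally uniformly in $\bar\Omega\setminus\{0\}$ to some $u_\star\in L^1(\Omega)$. This implies (\ref{dirac}) with $m_\star=m-\int_\Omega u_\star$. By (\ref{ulow}) and Lemma \ref{lin},
\[
 \int_{B(0,a_k)}u(\cdot,t_k)\ge(1-o(1))\Big(1-\frac{3\eta}4\Big)m\ge(1-\eta)m\qquad\mbox{for all }k,
\]
so that $m_\star\ge(1-\eta)m$. Returning to the original normalization of $u$ and $m$ completes the proof.
\qed

\end{document}
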